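\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,a4wide}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\p}{\mathrm{p}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Coker}{\mathrm{Coker}}
\newcommand{\Wu}{\mathrm{Wu}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ol}{\overline}
\newcommand{\xra}{\xrightarrow}
\newcommand{\an}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The Witt groups of extended quadratic forms over rings with involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crowley and Nagy computed the Witt group $W_0(Q)$ for every quadratic form parameter $Q$ over $\Z$. We allow an arbitrary ring with involution. We determine how $W_0$ changes along any surjection of form parameters, and we place $W_0(Q)$ in an exact sequence whose other terms are Wall groups and the kernel and cokernel of an explicit homomorphism. This gives closed formulas for all form parameters over Dedekind domains with trivial involution and characteristic not $2$, and for all anti-symmetric form parameters over integral group rings of groups without $2$-torsion. We also prove the cancellation conjecture of Crowley and Nagy.
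\end{abstract}
\maketitle

\section{Introduction}

An extended quadratic form refines a hermitian form by a function which, for a manifold, records normal bundle data as well as self-intersections. For manifolds with fundamental group $\pi$ the ground ring is $\Z[\pi]$, so one wants a theory over general rings.

Let $R$ be a ring with involution $r\mapsto\bar r$ and let $\epsilon=(-1)^k$. A \emph{form parameter} $Q$ of symmetry $\epsilon$ consists of an abelian group $Q_e$, a right action $q\cdot r$ of the multiplicative monoid of $R$ by endomorphisms of $Q_e$, and homomorphisms $Q_e\xra{\h}R\xra{\p}Q_e$ such that
\begin{gather*}
\h(q)=\epsilon\ol{\h(q)},\qquad \p(r)=\p(\epsilon\bar r),\qquad \h\p(r)=r+\epsilon\bar r,\qquad \h(q\cdot r)=\bar r\h(q)r,\\
\p(s)\cdot r=\p(\bar rsr),\qquad q\cdot(r+s)=q\cdot r+q\cdot s+\p(\bar r\h(q)s).
\end{gather*}
A \emph{$Q$-form} $(X,\lambda,\mu)$ consists of a finitely generated projective right $R$-module $X$, an $\epsilon$-hermitian form $\lambda$ on $X$ (linear in the second variable) and a function $\mu\colon X\to Q_e$ with
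\[
\mu(x+y)=\mu(x)+\mu(y)+\p\lambda(x,y),\qquad \mu(xr)=\mu(x)\cdot r,\qquad \h\mu(x)=\lambda(x,x).
\]
These are Schlichting's definitions \cite[\S3]{S}; see also Baues \cite{Bau} and Ranicki \cite[\S10]{R3}. The \emph{Witt group} $W_0(Q)$ is the group of nonsingular $Q$-forms modulo metabolic ones.

For $R=\Z$ and $Q_e$ finitely generated, Crowley and Nagy computed the functor $W_0$ \cite[Theorems 1.1, 1.2 and 1.5]{CN}. They raised the problem of general rings and predicted that their splittings of form parameters would have to give way to short exact sequences \cite[\S1.6]{CN}. This paper carries that out. We make no finiteness assumption on $Q_e$.

\subsection{Witt groups over arbitrary rings}
A \emph{linear submodule} of $Q$ is a subgroup $G\leq\Ker(\h)$ preserved by the action. It is an $R$-module, and the surjective morphisms out of $Q$ are exactly the quotients $Q\to Q/G$. Let $\Xi(G,Q)$ be the abelian group generated by symbols $\an{g,q}$, for $g\in G$ and $q\in Q_e$, which are additive in $q$ and satisfy
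\begin{equation}\label{eq:Xi}
\begin{gathered}
\an{gr,q}=\an{g,q\cdot\bar r},\qquad \an{g,\p(r)}=-\an{g,gr},\\
\an{g+g',q}=\an{g,q}+\an{g',q}-\an{g',g\h(q)}.
\end{gathered}
\end{equation}
Let $E(g,q)$ be the $Q$-form with basis $e,e'$ and $\lambda(e',e)=1$, $\mu(e)=g$, $\mu(e')=q$. We write $W_1$ for the Witt group of formations and $G\otimes_RQ$ for the quadratic tensor product; both are recalled in Section~\ref{s:prelim}.

\begin{theorem}\label{t:A}
For every $R$, $Q$ and $G$ there is an exact sequence, natural in $(Q,G)$,
\[
W_1(Q/G)\xra{\ \partial\ }\Xi(G,Q)\xra{\ \gamma\ }W_0(Q)\longrightarrow W_0(Q/G)\longrightarrow0,
\]
where $\gamma\an{g,q}=[E(g,q)]$. For every $R$-module $G$ there is a natural isomorphism
\[ W_0(Q\oplus G)\cong W_0(Q)\oplus(G\otimes_RQ).\]
\end{theorem}

For $R=\Z$ the last statement is \cite[Theorem 1.2]{CN}.

The next result compares $W_0(Q)$ with the projective Wall groups $L_*(R)$. The \emph{linearisation} of $Q$ is the $R$-module $SQ=Q_e/\p(R)$. A family of generators of $SQ$ gives a \emph{presentation} $Q=P/G$, where $P$ is a free form parameter and $F=SP$ is a free module (Section~\ref{ss:free}). We define a subgroup $\Wu(P)\leq F\otimes_RP$ by one linear equation, and a homomorphism $d\colon\Xi(G,P)\to\Wu(P)$ by the formula \eqref{eq:d}. Suppressing the presentation from the notation, we put
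\[ \cN_1(Q)=\Ker(d),\qquad \cN_0(Q)=\Coker(d).\]
No Witt groups enter the definition of these two groups.

\begin{theorem}\label{t:B}
For every ring with involution $R$ and every form parameter $Q$ of symmetry $(-1)^k$ there is an exact sequence
\[
\cN_1(Q)\longrightarrow L_{2k}(R)\longrightarrow W_0(Q)\xra{\ \nu\ }\cN_0(Q)\xra{\ \delta\ }L_{2k-1}(R).
\]
Every morphism of form parameters lifts to presentations, and every lift induces a map of these sequences which is the identity on the Wall groups.
\end{theorem}

\subsection{Dedekind domains and group rings}
Let $R$ be a Dedekind domain of characteristic not $2$ with the trivial involution. If $\epsilon=-1$, then $\h=0$ and $Q_e$ is an $R$-module. If $\epsilon=1$, then $\h$ induces the \emph{quasi-Wu class} $v\colon SQ\to R/2R$, and $Q$ has a unique morphism to $Q^+=(R\xra{1}R\xra{2}R)$. The group $W_0(Q^+)$ is the usual Witt group $W(R)$ of symmetric bilinear forms.

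\begin{theorem}\label{t:C}
Let $R$ be a Dedekind domain of characteristic not $2$ with the trivial involution.

a) If $\epsilon=-1$, then $\gamma$ induces a natural isomorphism
\[ (Q_e\otimes_RQ_e)\big/\an{\,q\otimes(q\cdot r+\p(r))\mid q\in Q_e,\ r\in R\,}\ \cong\ W_0(Q).\]

b) If $\epsilon=1$, let $\rho\colon F\to SQ$ be a surjection from a free module, and regard elements of $F\otimes_RF$ as maps $F^*\to F$. Then
\[
\cN_0(Q)=\frac{\{\text{symmetric }M\in F\otimes_RF\mid \phi(M\phi)\equiv v\rho(M\phi)\bmod 2\ \text{ for all }\phi\in F^*\}}
{\an{\,n\otimes x+x\otimes n-c\,n\otimes n\mid n\in\Ker(\rho),\ x\in F,\ c\equiv v\rho(x)\bmod 2\,}},
\]
and $\nu[X,\lambda,\mu]=(f\otimes f)(\lambda^{-1})$ for any lift $f\colon X\to F$ of the map $X\to SQ$ induced by $\mu$. The underlying bilinear form and $\nu$ define an isomorphism
\[ W_0(Q)\ \cong\ W(R)\times_{\cN_0(Q^+)}\cN_0(Q).\]
A morphism $\alpha$ acts as the identity on $W(R)$ and as $u\otimes u$ on $\cN_0$, where $u$ is a lift of $S\alpha$.
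\end{theorem}

For $R=\Z$, part a) is the group $\Xi(v')$ of \cite[\S5.2]{CN}, and the fibre product in b) is a congruence modulo $8$ (Example~\ref{ex:Z}). The symmetric invariants used in \cite{CN} are no longer complete over $\Z[\sqrt2]$ (Example~\ref{ex:sqrt2}). Proposition~\ref{p:rank2} treats Dedekind domains with any involution and any characteristic.

\begin{theorem}\label{t:D}
Let $\pi$ be a group without elements of order $2$, and let $R=\Z[\pi]$ with $\bar x=x^{-1}$ for $x\in\pi$. If $\epsilon=-1$ and $G=\Ker(\h)$, there is a natural isomorphism
\[ W_0(Q)\ \cong\ \widetilde L_2(\Z[\pi])\ \oplus\ (G\otimes_\Z G)_\pi\big/\an{\,g\otimes(g+\p(1))\mid g\in G\,},\]
where $\widetilde L_2(\Z[\pi])$ is the kernel of the augmentation $L_2(\Z[\pi])\to L_2(\Z)$.
\end{theorem}

\subsection{Cancellation for $Q$-forms}
A $Q$-form is \emph{full} if the linear map $S\mu\colon X\to SQ$ induced by $\mu$ is onto. Let $H(U)$ be the hyperbolic form on $U\oplus U^*$. Our last theorem proves both parts of the conjecture in \cite[\S1.5]{CN}.

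\begin{theorem}\label{t:E}
Let $X_0$ and $X_1$ be full nonsingular $Q$-forms with the same class in $W_0(Q)$.

a) Over any ring, $X_0\oplus H(U_0)\cong X_1\oplus H(U_1)$ for some $U_0$ and $U_1$.

b) Let $R=\Z$ and let $X_0$ and $X_1$ have equal rank. If $\epsilon=-1$, or if $\epsilon=1$ and $X_0$ has $H(\Z)$ as an orthogonal summand, then $X_0\cong X_1$.
\end{theorem}

The classical parameters and the metabolic case of a) over $\Z$ were known; see \cite[\S1.5]{CN} and \cite{N}. The topological model is Kreck's cancellation theorem \cite[Theorem 5]{K}.

\subsection{Relation to earlier work}
Our maps $\gamma$ and $\nu$ extend the map $\gamma$ and the split norm of \cite[\S4.3]{CN}. For classical form parameters, which are the quotients of $R/\{r-\epsilon\bar r\}$, the group $\Xi$ and a change of parameter sequence go back to Bak \cite{Bak1,Bak2}; see also Clauwens \cite{Cl}. Theorem~\ref{t:A} is a common extension of that case and the split case over $\Z$.

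Theorem~\ref{t:B} is modelled on Weiss's long exact sequence for the $L$-groups of a chain bundle \cite{We}. The modern form of that theory is normal $L$-theory, in particular the equaliser formula of Harpaz, Nikolaus and Shah; see \cite{CDH,DMP} for background. Banagl and Ranicki \cite{BR} made Weiss's sequence explicit for the universal chain bundle over the commutative rings which they call $r$-even. Their matrices $M$ with $M-MXM$ even, and their boundary formation, are the prototypes of $\Wu(P)$ and $\delta$. What we add is an explicit sequence for Witt groups of forms, valid for every $R$ and $Q$, with a proof that uses no chain complexes.

Over a general ring our sequences leave a boundary map and an extension to be determined; Theorems~\ref{t:C} and \ref{t:D} do this in the cases stated. We do not address the conjectures on chain bundles in \cite[\S7]{CN}.

\subsection*{Organisation}
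Section~\ref{s:prelim} contains preliminaries. Theorem~\ref{t:A} is proved in Section~\ref{s:ext}, Theorem~\ref{t:B} in Section~\ref{s:norm}, Theorems~\ref{t:C} and \ref{t:D} in Section~\ref{s:comp}, and Theorem~\ref{t:E} in Section~\ref{s:canc}.

\section{Preliminaries}\label{s:prelim}

\subsection{Forms and formations}
Modules are right modules, and $U$, $X$, $Z$ denote finitely generated projective modules. The dual $U^*=\Hom(U,R)$ is a right module by $(\phi r)(x)=\bar r\phi(x)$. We often write $X$ or $\mu$ for $(X,\lambda,\mu)$. A morphism of form parameters is an equivariant homomorphism commuting with $\h$ and $\p$. The initial form parameter $Q_\epsilon$ has group $R/\{r-\epsilon\bar r\}$, with $\p(r)=[r]$.

Let $Q(X)$ be the group of all $Q$-forms on $X$ under pointwise addition. A form on $X\oplus X'$ is the same as a form on each summand and a sesquilinear pairing between them. On a free module with ordered basis $(x_i)$, the values $q_i=\mu(x_i)$ and $\lambda_{ij}=\lambda(x_i,x_j)$ for $i<j$ can be prescribed freely, and then
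\begin{equation}\label{eq:basis}
\mu\Bigl(\sum x_ir_i\Bigr)=\sum q_i\cdot r_i+\sum_{i<j}\p(\bar r_i\lambda_{ij}r_j).
\end{equation}
Hence every $Q/G$-form lifts to a $Q$-form: this is clear on free modules and passes to summands. Two lifts differ by a linear map to $G$.

A form is \emph{nonsingular} if $x\mapsto\lambda(x,-)$ is an isomorphism $X\to X^*$. A \emph{lagrangian} of a nonsingular form is a summand $L$ with $L=L^\perp$ and $\mu(L)=0$, and a form with a lagrangian is \emph{metabolic}. Two nonsingular forms have the same class in $W_0(Q)$ if they become isometric after adding metabolic forms.

The group $W_1(Q)$ is generated by the isometry classes of \emph{formations} $(X;L,L')$, where $L$ and $L'$ are lagrangians of $X$. The relations are additivity under orthogonal sums and
\[ [X;L,L']+[X;L',L'']=[X;L,L''],\qquad [X;L,L']=0\ \text{ if }X=L\oplus L'.\]
We use the following classical facts \cite[\S5]{R1}, \cite[\S1.6]{R2}. One has $W_0(Q_\epsilon)=L_{2k}(R)$ and $W_1(Q_{-\epsilon})=L_{2k-1}(R)$. A $Q_{-\epsilon}$-formation represents zero exactly when it is stably isomorphic to a boundary. Equivalently:
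\begin{equation}\label{eq:Ran}
\parbox{0.8\textwidth}{$[X;L,L']=0\in L_{2k-1}(R)$ if and only if, for some $U$, the lagrangians $L\oplus U^*$ and $L'\oplus U$ of $X\oplus H(U)$ have a common lagrangian complement.}
\end{equation}

\subsection{The quadratic tensor product}
\begin{definition}[cf.\ {\cite[\S4]{Bau}}]
For an $R$-module $G$, the abelian group $G\otimes_RQ$ is generated by symbols $g\otimes q$, additive in $q$, and biadditive symbols $[g,g']$, subject to
\begin{gather*}
gr\otimes q=g\otimes q\cdot\bar r,\qquad [gr,g']=[g,g'\bar r],\qquad [gr,g]=g\otimes\p(r),\\
(g+g')\otimes q=g\otimes q+g'\otimes q+[g\h(q),g'].
\end{gather*}
\end{definition}
Expanding $[g+g',g+g']=(g+g')\otimes\p(1)$ gives $[g',g]=\epsilon[g,g']$. The following lemma is also due to Baues.

\begin{lemma}
There is a natural isomorphism $U\otimes_RQ\cong Q(U^*)$.
\end{lemma}
\begin{proof}
Send $x\otimes q$ to the form with $\mu(\phi)=q\cdot\ol{\phi(x)}$ and $\lambda(\phi,\psi)=\phi(x)\h(q)\ol{\psi(x)}$. Send $[x,y]$ to the form with $\mu(\phi)=\p(\phi(x)\ol{\phi(y)})$ and $\lambda(\phi,\psi)=\phi(x)\ol{\psi(y)}+\epsilon\phi(y)\ol{\psi(x)}$. The axioms for $Q$ show that the relations are respected.

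If $U$ has basis $(e_i)$, every element can be written as $\sum e_i\otimes q_i+\sum_{i<j}[e_i\lambda_{ij},e_j]$, and its image is the form \eqref{eq:basis} in the dual basis. So the map is bijective for free modules, and hence for their summands.
\end{proof}
We identify these two groups from now on.

\subsection{Isotropic summands}
Fix a linear submodule $G$ of $Q$. For a linear map $a\colon U\to G$ and $\theta\in U\otimes_RQ$, let $E(a,\theta)$ be the form on $U\oplus U^*$ which is $(0,a)$ on $U$, is $\theta$ on $U^*$, and has $\lambda(\phi,l)=\phi(l)$. It is nonsingular, and
\[\mu(l,\phi)=a(l)+\theta(\phi)+\p(\phi(l)).\]
The case $U=R$ gives $E(g,q)$, and $E(0,0)=H(U)$.

\begin{lemma}\label{l:split}
Let $J$ be a summand of a nonsingular form $X$ with $\lambda(J,J)=0$ and $\mu(J)\subseteq G$. Call a linear map $s\colon J^*\to X$ a \emph{section} if $\lambda(s\phi,l)=\phi(l)$ for all $\phi\in J^*$ and $l\in J$.

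a) Sections exist. Each gives $X\cong E(\mu|_J,s^*\mu)\oplus X'$ with $J^\perp=J\oplus X'$. If $\mu(J)=0$, then $X'\cong J^\perp/J$.

b) For $l,l'\in J$, replacing $s$ by $\phi\mapsto s\phi+l\,\ol{\phi(l')}$ changes $s^*\mu$ by $l'\otimes\mu(l)+[l,l']$. If $J=J^\perp$, any two sections are related by finitely many such moves.
\end{lemma}
\begin{proof}
a) The map $X\to J^*$ is onto, so it splits. The form on $J\oplus sJ^*$ is $E(\mu|_J,s^*\mu)$, which is nonsingular. Take $X'$ to be its orthogonal complement.

b) The value at $\phi$ changes by $\mu(l)\cdot\ol{\phi(l')}+\p(\phi(l)\ol{\phi(l')})$, and the pairing changes by that of $[l,l']$. If $J=J^\perp$, two sections differ by a linear map $J^*\to J$, which is a sum of maps $\phi\mapsto l\,\ol{\phi(l')}$.
\end{proof}

\section{Extensions of form parameters}\label{s:ext}

Fix a linear submodule $G$ of $Q$. Substituting $[g,g']=-g'\otimes g$ in the relations of $G\otimes_RQ$ gives
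\begin{equation}\label{eq:Xi2}
\Xi(G,Q)=(G\otimes_RQ)\big/\an{\,g'\otimes g+[g,g']\mid g,g'\in G\,},
\end{equation}
where $\an{g,q}$ is the class of $g\otimes q$. In particular $\an{g,g'}=\epsilon\an{g',g}$ for $g,g'\in G$.

\subsection{The homomorphism $\gamma$}
\begin{proposition}\label{p:gamma}
There is a homomorphism $\gamma\colon\Xi(G,Q)\to W_0(Q)$ with $\gamma(a_*\theta)=[E(a,\theta)]$ for all $a\colon U\to G$ and $\theta\in U\otimes_RQ$.
\end{proposition}
\begin{proof}
Put $\gamma_a(\theta)=[E(a,\theta)]$. In $E(a,\theta)\oplus E(a,\theta')$ the form vanishes on $J=\{((l,0),(-l,0))\}$. We have $J^\perp=\{((l,\phi),(l',\phi))\}$ and $J^\perp/J\cong E(a,\theta+\theta')$. So $\gamma_a$ is additive, by Lemma~\ref{l:split}.

Given $u\colon U\to U'$ and $a'\colon U'\to G$, the submodule
\[\{((l,u^*\phi),(ul,\phi))\mid l\in U,\ \phi\in U'^*\}\]
is a lagrangian of $E(a'u,\theta)\oplus-E(a',u_*\theta)$. So $\gamma_{a'u}=\gamma_{a'}u_*$.

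Define $\gamma$ on symbols by $\gamma(g\otimes q)=\gamma_g(1\otimes q)$ and $\gamma[g,g']=\gamma_{(g,g')}[e_1,e_2]$, using the maps $g\colon R\to G$ and $(g,g')\colon R^2\to G$. By the previous paragraph, $\gamma(ax\otimes q)=\gamma_a(x\otimes q)$ and $\gamma[ax,ay]=\gamma_a[x,y]$ for all $a$, $x$ and $y$. Each defining relation of $G\otimes_RQ$ is the image, symbol by symbol, of a relation in $R^3\otimes_RQ$ under some $a$. Hence $\gamma$ is well defined on $G\otimes_RQ$.

Finally, $E(a,\theta)\cong E(a,\theta+l'\otimes a(l)+[l,l'])$ by Lemma~\ref{l:split}. So $\gamma$ vanishes on the relations in \eqref{eq:Xi2}.
\end{proof}

\subsection{An invariant of relative lagrangians}
A \emph{$G$-lagrangian} of a nonsingular $Q$-form $X$ is a summand $L=L^\perp$ with $\mu(L)\subseteq G$. In other words, it is a lagrangian of the induced $Q/G$-form.

\begin{definition}
For a $G$-lagrangian $L$ and a section $s\colon L^*\to X$, set
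\[\Phi(X,L)=(\mu|_L)_*(s^*\mu)\in\Xi(G,Q).\]
\end{definition}

This does not depend on $s$, by Lemma~\ref{l:split} b) and \eqref{eq:Xi2}. It is additive under orthogonal sums, and it vanishes if $\mu(L)=0$. We have
\begin{equation}\label{eq:Phi}
\Phi(E(a,\theta),U)=a_*\theta\qquad\text{and}\qquad\gamma\Phi(X,L)=[X].
\end{equation}
In particular, every element of $\Xi(G,Q)$ is a value of $\Phi$.

\begin{lemma}\label{l:clean}
If $L$ and $L'$ are $G$-lagrangians and $L+L'$ is a summand of $X$, then $\Phi(X,L)=\Phi(X,L')$.
\end{lemma}
\begin{proof}
The submodule $J=L\cap L'=(L+L')^\perp$ is a summand, and $J^\perp=L+L'$. Apply Lemma~\ref{l:split} a) to $J$. Then $L=J\oplus(L\cap X')$, similarly for $L'$, and $X'=(L\cap X')\oplus(L'\cap X')$. By additivity we may therefore assume that $X=L\oplus L'$.

Choose $l_i\in L$ and $l_i'\in L'$ such that $l=\sum l_i\lambda(l_i',l)$ for all $l\in L$. Then $\phi\mapsto\sum l_i'\ol{\phi(l_i)}$ is a section, so $\Phi(X,L)=\sum\an{\mu(l_i),\mu(l_i')}$. Dually, $l'=\sum l_i'\lambda(\epsilon l_i,l')$ for all $l'\in L'$, so $\Phi(X,L')=\sum\epsilon\an{\mu(l_i'),\mu(l_i)}$. These sums are equal.
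\end{proof}

\begin{proposition}
There is a homomorphism $\partial\colon W_1(Q/G)\to\Xi(G,Q)$ given by
\[\partial[\bar X;L,L']=\Phi(X,L')-\Phi(X,L),\]
where $X$ is any lift of $\bar X$ to a $Q$-form.
\end{proposition}
\begin{proof}
Let $X_1$ and $X_2$ be lifts of $\bar X$. The diagonal $\Delta$ is a $G$-lagrangian of $X_1\oplus-X_2$, and $\Delta+(L\oplus L)=\{(x,y)\mid x-y\in L\}$ is a summand. By Lemma~\ref{l:clean},
\[\Phi(X_1,L)+\Phi(-X_2,L)=\Phi(X_1\oplus-X_2,\Delta),\]
and likewise for $L'$. So $\Phi(X_1,L')-\Phi(X_1,L)=\Phi(-X_2,L)-\Phi(-X_2,L')$ does not depend on $X_1$. The first two relations of $W_1(Q/G)$ are clearly respected, and the third is respected by Lemma~\ref{l:clean}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
Naturality is clear from the definitions. Since forms lift, $W_0(Q)\to W_0(Q/G)$ is onto. The form $E(a,\theta)$ is metabolic over $Q/G$, and $\gamma\partial=0$ by \eqref{eq:Phi}.

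A metabolic $Q/G$-form is isometric to some $E(0,\bar\theta)$, so it lifts to a metabolic $Q$-form. Hence, if $[X]$ maps to zero in $W_0(Q/G)$, there is a metabolic $Q$-form $Y$ such that $X\oplus Y$ has a $G$-lagrangian $L$. Then $[X]=\gamma\Phi(X\oplus Y,L)$.

Suppose that $\gamma(\xi)=0$, and write $\xi=\Phi(X,L')$. Then $[X]=0$, so there is a form $Y$ with a lagrangian $L_Y$ such that $X\oplus Y$ has a lagrangian $L$. Thus
\[\xi=\Phi(X\oplus Y,L'\oplus L_Y)-\Phi(X\oplus Y,L)\]
lies in the image of $\partial$. This proves exactness.

For $Q\oplus G$, the inclusion of $Q$ splits the map on Witt groups. It also lifts every formation to a formation, so $\partial=0$. The natural map $G\otimes_RQ\to\Xi(G,Q\oplus G)$ is an isomorphism, with inverse $\an{g,(q,g')}\mapsto g\otimes q-[g',g]$.
\end{proof}

\section{Free form parameters and the norm}\label{s:norm}

\subsection{Presentations}\label{ss:free}
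Let $F$ be a free module with an $\epsilon$-hermitian form $b$. The \emph{free form parameter} $P=P(F,b)$ has underlying set $(Q_\epsilon)_e\times F$, with
\begin{gather*}
(s,x)+(t,y)=(s+t-[b(x,y)],\,x+y),\qquad (s,x)\cdot r=(s\cdot r,xr),\\
\h(s,x)=\h(s)+b(x,x),\qquad \p(r)=([r],0).
\end{gather*}
The axioms follow by substitution, and $SP=F$. A $P$-form on $Z$ amounts to an $\epsilon$-hermitian form $\lambda$, a linear map $f=S\mu\colon Z\to F$, and a $Q_\epsilon$-form refining $\lambda-f^*b$. In particular, the $P$-forms with $f=0$ are the $Q_\epsilon$-forms. The function $\beta(x)=(0,x)$ is a $P$-form on $F$ refining $b$.

Morphisms $P\to Q$ correspond to $Q$-forms $\mu$ on $F$ refining $b$, by $(s,x)\mapsto\p(s)+\mu(x)$. (Here $F$ may have infinite rank.) By \eqref{eq:basis}, such morphisms lift along surjections. A morphism $P\to Q$ is onto exactly when $S\mu$ is onto, and we then call it a \emph{presentation}. If the elements $q_i\in Q_e$ generate $SQ$, we get a presentation by taking $\mu(e_i)=q_i$ on a basis $(e_i)$, with $b$ diagonal and $b(e_i,e_i)=\h(q_i)$.

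\subsection{Wu forms and the norm}
Until Section~\ref{ss:proofB} we assume that $F$ has finite rank. A form $\theta\in F\otimes_RP=P(F^*)$ determines two linear maps $F^*\to F$. One is its linearisation $S\theta$. The other is the map $M_\theta$ defined by $\phi(M_\theta\psi)=\lambda_\theta(\phi,\psi)$.

\begin{definition}
The group of \emph{Wu forms} is $\Wu(P)=\{\theta\in F\otimes_RP\mid S\theta=M_\theta\}$.

For a nonsingular $P$-form $X$ with $f=S\mu$, define $f^\dagger\colon F^*\to X$ by $\lambda(f^\dagger\phi,x)=\phi(fx)$. The \emph{norm} of $X$ is $\nu(X)=(f^\dagger)^*\mu$.
\end{definition}

The norm is a Wu form, since both associated maps equal $ff^\dagger$. It is additive under orthogonal sums. If $L$ is a lagrangian, then $f(L)=0$, so $f^\dagger F^*\subseteq L$ and $\nu(X)=0$. We obtain a homomorphism $\nu\colon W_0(P)\to\Wu(P)$.

A morphism $\alpha\colon P\to P'$ with $u=S\alpha$ induces $u\otimes\alpha\colon\Wu(P)\to\Wu(P')$, which replaces $M_\theta$ by $uM_\theta u^*$. The norm is natural, since $(uf)^\dagger=f^\dagger u^*$.

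Let $\theta$ be a Wu form and $Z$ a possibly singular $P$-form with linearisation $f$. Let $\theta\star Z$ be the form on $F^*\oplus Z$ which restricts to the given forms and has $\lambda(\phi,z)=\phi(fz)$. Because $S\theta=M_\theta$, we have $\lambda(\phi,x)=\phi(S\mu(x))$ for all $x\in F^*\oplus Z$. Therefore
\begin{equation}\label{eq:star}
\nu(\theta\star Z)=\theta\quad\text{whenever $\theta\star Z$ is nonsingular.}
\end{equation}
The form $0\star\beta$ is nonsingular and full, with lagrangian $F^*$.

\subsection{The boundary of a Wu form}
Let $H_b$ be the nonsingular $Q_{-\epsilon}$-form on $F^*\oplus F$ with
\[\lambda((\phi,x),(\psi,y))=\phi(y)-\epsilon\ol{\psi(x)},\qquad \mu(\phi,x)=[\phi(x)-b(x,x)]\in R/\{r+\epsilon\bar r\}.\]
The summand $F^*$ is a lagrangian. Let $\theta$ be a Wu form and $M=M_\theta$. Since $\lambda_\theta-M^*b$ has a $Q_\epsilon$-refinement, $\phi(M\phi)-b(M\phi,M\phi)$ has the form $r+\epsilon\bar r$. It follows that
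\[T_\theta(\phi,x)=(\phi,x+M\phi)\]
is an isometry of $H_b$. We define
\[\delta(\theta)=[H_b;F^*,T_\theta F^*]\in L_{2k-1}(R).\]

\begin{lemma}
The map $\delta$ is a homomorphism, and $\delta((u\otimes\alpha)\theta)=\delta(\theta)$ for every morphism $\alpha\colon P\to P'$.
\end{lemma}
\begin{proof}
We have $T_{\theta+\theta'}=T_\theta T_{\theta'}$, and $[H_b;T_\theta F^*,T_\theta T_{\theta'}F^*]=\delta(\theta')$. So $\delta$ is additive.

For the second claim put $\theta'=(u\otimes\alpha)\theta$. The $P'$-form $\alpha\beta$ shows that $b-u^*b'$ has a $Q_\epsilon$-refinement. Hence $D=\{((u^*\phi,x),(\phi,ux))\}$ is a lagrangian of $X=H_b\oplus-H_{b'}$. The isometry $T=T_\theta\oplus T_{\theta'}$ preserves $D$. For $L=F^*\oplus F'^*$ we get
\[[X;L,TL]=[X;L,D]+[X;TD,TL]=[X;L,D]+[X;D,L]=0.\]
So $\delta(\theta)=-[-H_{b'};F'^*,T_{\theta'}F'^*]$. The same argument applied to the identity of $P'$ shows that the right-hand side is $\delta(\theta')$.
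\end{proof}

\subsection{The Witt group of a free form parameter}
\begin{proposition}\label{p:free}
The sequence $0\to L_{2k}(R)\to W_0(P)\xra{\nu}\Wu(P)\xra{\delta}L_{2k-1}(R)$ is exact.
\end{proposition}
\begin{proof}
\emph{Exactness at $W_0(P)$.} The norm vanishes on $Q_\epsilon$-forms. Conversely, let $\nu(X)=0$. After adding $0\star\beta$ we may assume that $X$ is full. Then $f^\dagger$ is split injective, the form vanishes on its image $J$, and $J^\perp=\Ker(f)$. So $X_{\rm red}=J^\perp/J$ is a nonsingular $Q_\epsilon$-form. It is Witt equivalent to $X$ by Lemma~\ref{l:split}.

\emph{Injectivity.} Let $V$ be a nonsingular $Q_\epsilon$-form with $V\oplus Y\cong Y'$, where $Y$ and $Y'$ are metabolic $P$-forms. We may assume that $Y$ and $Y'$ are full. Then $V\oplus Y_{\rm red}\cong Y'_{\rm red}$. A lagrangian $L$ of $Y$ satisfies $J\subseteq L\subseteq J^\perp$, so $L/J$ is a lagrangian of $Y_{\rm red}$. The same holds for $Y'$. Hence $[V]=0\in L_{2k}(R)$.

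\emph{Exactness at $\Wu(P)$.} We first show that $\theta$ is a norm if and only if $\theta\star Z$ is nonsingular for some full $Z$. One direction is \eqref{eq:star}. For the other, let $\theta=\nu(X)$. In $X\oplus(0\star\beta)=X\oplus F^*\oplus F$, the image of $f^\dagger$ is a complement of the full form $Z=X\oplus F$. This identifies the sum with $\theta\star Z$.

Now fix $U$, put $Z=F\oplus U$, and let $f\colon Z\to F$ be the projection. The module and linearisation of every full form are of this type. The form $H_b\oplus H(U)$ lives on $Z^*\oplus Z$, and the two lagrangians in \eqref{eq:Ran} are
\[Z^*\qquad\text{and}\qquad\Gamma=\{(f^*\phi,z)\mid\phi\in F^*,\ fz=M_\theta\phi\}.\]

The complements of $Z^*$ are the graphs $\{(B(z,-),z)\}$ of sesquilinear forms $B$ on $Z$. Such a graph is a lagrangian exactly when $B$ is $\epsilon$-hermitian and $B(z,z)-b(fz,fz)\in\{r+\epsilon\bar r\}$ for all $z$. By lifting along $Q_\epsilon\to Q_\epsilon/\Ker(\h)$, this holds exactly when $B$ underlies a $P$-form on $Z$ with linearisation $f$. The graph is complementary to $\Gamma$ exactly when
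\begin{equation}\label{eq:bij}
\{(\phi,z)\mid fz=M_\theta\phi\}\to Z^*,\qquad(\phi,z)\mapsto f^*\phi-B(z,-)
\end{equation}
is bijective.

On the other hand, after identifying $F^{**}$ with $F$, the adjoint of $\theta\star Z$ is
\[F^*\oplus Z\to F\oplus Z^*,\qquad(\phi,z)\mapsto(M_\theta\phi+fz,\ f^*\phi+B(z,-)).\]
Its first component is onto. So it is bijective exactly when its second component is bijective on the kernel of the first. Replacing $z$ by $-z$, this is the bijectivity of \eqref{eq:bij}. By \eqref{eq:Ran}, $\theta$ is therefore a norm if and only if $\delta(\theta)=0$.
\end{proof}

\subsection{General form parameters}\label{ss:proofB}
If $F$ has infinite rank, then $P$ is the directed union of the free form parameters $P_I$ on the finite subsets $I$ of a basis. We put $\Wu(P)=\varinjlim\Wu(P_I)\leq F\otimes_RP$. Every $P$-form takes values in some $P_I$, so $W_0(P)=\varinjlim W_0(P_I)$. Since $\nu$ and $\delta$ are natural, Proposition~\ref{p:free} holds for $P$.

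Let $Q=P/G$ be a presentation, and define $d=\nu\gamma\colon\Xi(G,P)\to\Wu(P)$. Write $Sq\in F$ for the class of $q\in P_e$. In $E(g,q)$ the basis $e'-e\h(q)$, $\epsilon e$ is dual to $e,e'$. Hence
\[f^\dagger\phi=(e'-e\h(q))\,\ol{\phi(Sg)}+\epsilon e\,\ol{\phi(Sq)},\]
and so
\begin{equation}\label{eq:d}
d\an{g,q}=Sg\otimes\bigl(q-g\h(q)-\p\h(q)\bigr)+\epsilon\,Sq\otimes g+\epsilon\,[Sg,Sq].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:B}]
By Theorem~\ref{t:A}, $W_0(Q)=W_0(P)/\gamma\,\Xi(G,P)$. Regard $L_{2k}(R)$ as the subgroup $\Ker(\nu)$ of $W_0(P)$, using Proposition~\ref{p:free}. The kernel of $L_{2k}(R)\to W_0(Q)$ is then $\Ker(\nu)\cap\gamma\,\Xi(G,P)=\gamma(\Ker(d))$.

The maps $\nu$ and $\delta$ descend to $W_0(Q)\to\Coker(d)\to L_{2k-1}(R)$, and this sequence is exact by Proposition~\ref{p:free}. If $\nu(x)=d(\xi)$ for some $x\in W_0(P)$, then $x-\gamma(\xi)\in L_{2k}(R)$. This gives exactness at $W_0(Q)$.

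A morphism $Q\to Q'$ lifts to $P\to P'$ by Section~\ref{ss:free}. The lift takes $G$ into $G'$, and $\gamma$, $\nu$ and $\delta$ are natural.
\end{proof}

\section{Computing Witt groups over Dedekind domains and group rings}\label{s:comp}

\subsection{Anti-symmetric form parameters}
Write $G\otimes_RG$ for the quotient of $G\otimes_\Z G$ by $gr\otimes g'=g\otimes g'\bar r$.

\begin{lemma}\label{l:Xi}
If $Q_e=G+\p(R)$, then $\Xi(G,Q)$ is the quotient of $G\otimes_RG$ by the elements $g\otimes g'-\epsilon g'\otimes g$ and the elements $g\otimes(gr+\p(r))$ with $\p(r)\in G$.
\end{lemma}
\begin{proof}
The map $g\otimes g'\mapsto\an{g,g'}$ is well defined on this quotient. We claim that its inverse is $\an{g,g''+\p(r)}\mapsto g\otimes(g''-gr)$. By the second family of relations, this does not depend on how an element of $Q_e$ is written as $g''+\p(r)$. It is additive in that element and respects the first two relations in \eqref{eq:Xi}. The third reduces to
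\[g\otimes g'r+g'\otimes gr=g'\otimes g(r+\epsilon\bar r),\]
which holds because $g\otimes g'r=\epsilon g'r\otimes g=\epsilon g'\otimes g\bar r$.
\end{proof}

If $\epsilon=-1$ and $\p(1)\in G$, the first family is redundant, as one sees by polarising $g\otimes(g+\p(1))$.

Let $R$ be a Dedekind domain with fraction field $K$. Then $V\mapsto V\cap X$ is a bijection from the subspaces of $X\otimes K$ to the summands of $X$, and it commutes with $\perp$.

\begin{proof}[Proof of Theorem~\ref{t:C} a)]
Take $G=Q_e$. Forms over $Q/G=0$ are the alternating forms. A nonsingular one has a lagrangian over $K$, and hence over $R$, so $W_0(Q/G)=0$. By Theorem~\ref{t:A} and Lemma~\ref{l:Xi} it remains to show that $\partial=0$. By naturality it suffices to treat $Q=Q_-$, whose group is $R_2=R/2R$. We may assume that $R_2\neq0$.

A $Q_-$-form on $X$ descends to a form on $X/2X$ over the ring $R_2$. This changes neither the presentation of $\Xi$ nor the invariant $\Phi$. By Lemma~\ref{l:clean} it is therefore enough to show that any two lagrangians $L$ and $L'$ of a nonsingular alternating form over $R_2$ have a common lagrangian complement. Since $R_2$ is a finite product of local rings, we may work over a local ring.

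Over the residue field, the formation is a sum of planes in which the two lagrangians are lines. Each plane contains a third line, so a common lagrangian complement exists there. The lagrangian complements of $L$ are the graphs of symmetric matrices over a fixed one, so this complement lifts to a lagrangian complement of $L$. By Nakayama's lemma, the lift is also complementary to $L'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:D}]
As $\pi$ has no elements of order $2$, we have $r=-\bar r$ exactly when $r=s-\bar s$ for some $s$. Likewise $r=\bar r$ exactly when $r=n+s+\bar s$ for some $n\in\Z$ and $s\in R$. The first fact shows that $Q_e=G+\p(R)$ and that $\bar Q=Q/G$ does not depend on $Q$.

For $r=n+s+\bar s$ we have
\[g\otimes(gr+\p(r))=n\,g\otimes(g+\p(1))+(g\otimes gs+gs\otimes g).\]
So Lemma~\ref{l:Xi} identifies $\Xi(G,Q)$ with the second summand in the theorem.

For $Q=Q_-$, the module $G$ is $\Z_2$, generated by $\p(1)$, and $\Xi\cong\Z_2$. The generator maps to $[E(\p(1),\p(1))]$, whose augmentation has Arf invariant $1$ and generates $L_2(\Z)$. By Theorem~\ref{t:A}, $\partial=0$ for $Q_-$, and $\widetilde L_2(\Z[\pi])\to W_0(\bar Q)$ is an isomorphism.

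The morphism $Q_-\to Q$ covers the identity of $\bar Q$. So $\partial=0$ for every $Q$, and $\widetilde L_2(\Z[\pi])\to W_0(Q)$ splits the resulting short exact sequence.
\end{proof}

\subsection{Symmetric form parameters}
\begin{proof}[Proof of Theorem~\ref{t:C} b)]
Choose a presentation $Q=P/G$ inducing $\rho$. Then $b(x,x)\equiv v\rho(x)\bmod2$ for all $x\in F$.

As $2$ is not a zero divisor, a symmetric bilinear form has at most one $Q_+$-refinement, and it has one exactly when it is even. A Wu form $\theta$ is therefore determined by the symmetric tensor $M=M_\theta$. The tensors which occur are those with $\phi(M\phi)\equiv b(M\phi,M\phi)\bmod2$ for all $\phi$. This is the numerator in the theorem.

Since $\p_Q$ is injective, $S$ maps $G$ isomorphically onto $\Ker(\rho)$. Put $n=Sg$, $x=Sq$ and $c=\h(q)$. Then the tensor underlying \eqref{eq:d} is $n\otimes x+x\otimes n-c\,n\otimes n$, and every pair $(x,c)$ with $c\equiv v\rho(x)$ occurs. This gives the denominator.

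Lifts of a $Q$-form to $P$ correspond to lifts $f$ of $S\mu$, and the norm has tensor $ff^\dagger=(f\otimes f)(\lambda^{-1})$. A morphism of presentations acts on tensors by $u\otimes u$.

The map $L_0(R)\to W(R)$ is injective. Indeed, a form in its kernel is hyperbolic over $K$, so it has a summand $L=L^\perp$, and on $L$ we have $2\mu(x)=\lambda(x,x)=0$. Applying Theorem~\ref{t:B} to $Q\to Q^+$, we obtain a commutative diagram with exact rows
\[
\begin{array}{ccccccccc}
0&\to&L_0(R)&\to&W_0(Q)&\to&\cN_0(Q)&\to&L_{-1}(R)\\
&&\|&&\downarrow&&\downarrow&&\|\\
0&\to&L_0(R)&\to&W(R)&\to&\cN_0(Q^+)&\to&L_{-1}(R).
\end{array}
\]
An element of $W_0(Q)$ with zero image in $\cN_0(Q)$ lies in $L_0(R)$, which injects into $W(R)$. So the map to the fibre product is injective.

If $(w,m)$ lies in the fibre product, then $\delta(m)=\delta\nu(w)=0$, so $m=\nu(x)$ for some $x\in W_0(Q)$. The image of $x$ in $W(R)$ differs from $w$ by an element of $L_0(R)$. Correcting $x$ by this element proves surjectivity.
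\end{proof}

\begin{example}\label{ex:Z}
Let $R=\Z$ and $SQ=\Z_{2^{j+1}}$ with $v\neq0$, and take $F=\Z$. Then $\cN_0(Q)$ is $\Z$ modulo the numbers $2nx-cn^2$ with $2^{j+1}\mid n$ and $c\equiv x\bmod2$.

For $j=0$ this gives $\cN_0(Q^+)=\Z_8$, and $\nu\colon W(\Z)=\Z\to\Z_8$ is reduction modulo $8$. For $j\geq1$ it gives $\Z_{2^{j+2}}$, so
\[W_0(Q)=\{(\sigma,M)\in\Z\oplus\Z_{2^{j+2}}\mid\sigma\equiv M\bmod8\}\cong\Z\oplus\Z_{2^{j-1}}.\]
This is the value of $W_0(\Z^P_j)$ found in \cite[Theorem 1.1]{CN}.
\end{example}

\begin{example}\label{ex:sqrt2}
The symmetric case of \cite[Theorem 1.5]{CN} rests on the injectivity of $W_0(Q)\to W_0(Q^+\oplus SQ)$. This fails for $R=\Z[\sqrt2]$ and $Q=Q_+\oplus G$, where $G=R/\sqrt2R$ with generator $g$.

By Theorem~\ref{t:A}, the map has $G\otimes_RQ_+\to G\otimes_RQ^+$ as a summand. The source is the symmetric square of $G$, which is $\Z_2$, generated by $[g,g]$. In the target, $[g,g]=g\otimes2=g\sqrt2\otimes1=0$.
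\end{example}

\subsection{Arbitrary involutions}
\begin{proposition}\label{p:rank2}
Let $R$ be any Dedekind domain with involution, and let $G=\Ker(\h)$. Then the kernel of $W_0(Q)\to W_0(Q/G)$ is the quotient of $\Xi(G,Q)$ by the elements $\Phi(X,L)$, where $X$ is a metabolic $Q$-form of rank $2$ and $L=L^\perp$.
\end{proposition}
\begin{proof}
These elements lie in $\Ker(\gamma)$ by \eqref{eq:Phi}. Lagrangians over $Q/G$ correspond to subspaces $V=V^\perp$ of $X\otimes K$. Given two of these, $V\neq V'$, choose a line $J\subseteq V$ not contained in $V'$. Then $V''=J+(V'\cap J^\perp)$ is another. It meets $V'$ in codimension one, and $V\cap V''\supsetneq V\cap V'$.

By induction, $W_1(Q/G)$ is generated by formations whose lagrangians meet in corank one. Splitting off the intersection with Lemma~\ref{l:split} leaves a formation of rank $2$. Evaluate $\partial$ on it using a lift in which $\mu$ vanishes on the first lagrangian, and apply Theorem~\ref{t:A}.
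\end{proof}

\section{Cancellation}\label{s:canc}

\begin{proof}[Proof of Theorem~\ref{t:E} a)]
It suffices to show that $X\oplus E(0,\theta)\cong X\oplus H(U)$ for every full nonsingular $X$ and every $\theta\in U\otimes_RQ$. As $U^*$ is projective, there is a linear map $t\colon U^*\to X$ with $S\mu\circ t=-S\theta$. For the summand $J=U$, the section $s(\phi)=t\phi+\phi$ then has $S(s^*\mu)=0$.

The quotient of $U\otimes_RQ$ by the symbols $[l,l']$ is $U\otimes_RSQ\cong\Hom(U^*,SQ)$. So $s^*\mu$ is a sum of such symbols. By Lemma~\ref{l:split} b) we can change $s$ so that $s^*\mu=0$. Since $J^\perp/J\cong X$, Lemma~\ref{l:split} a) gives the claim.
\end{proof}

From now on $R=\Z$ and $H=H(\Z)$. We use the transvections of Eichler \cite{E}.

\begin{lemma}
Let $X$ be a nonsingular $Q$-form, and let $u,w\in X$ satisfy $\mu(u)=0$, $\lambda(u,w)=0$ and $\mu(w)=\p(c)$ for some $c\in\Z$. Then
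\[T_{u,w}(x)=x+\lambda(u,x)w-\bigl(\epsilon\lambda(w,x)+c\lambda(u,x)\bigr)u\]
is an isometry of $X$.
\end{lemma}
\begin{proof}
Expanding, with $\lambda(u,u)=0$ and $\lambda(w,w)=(1+\epsilon)c$, shows that $\lambda$ is preserved. Hence the map is bijective. With $a=\lambda(u,x)$ and $t=\lambda(w,x)$, the value of $\mu$ changes by
\[\p\bigl(a^2c+at-a(\epsilon t+ca)\bigr)=\p((1-\epsilon)at)=0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:E} b)]
By part a) and the equality of ranks, $X_0\oplus H(\Z^m)\cong X_1\oplus H(\Z^m)$ for some $m$. The hypothesis on $X_0$ persists when hyperbolic forms are added, so by induction we may take $m=1$.

Put $X=X_0\oplus H$, and let $e,e'$ be a basis of $H$ with $\mu(e)=\mu(e')=0$ and $\lambda(e,e')=1$. The other decomposition gives $y,y'\in X$ with
\[\mu(y)=\mu(y')=0,\qquad\lambda(y',y)=1,\qquad y^\perp/\Z y\cong X_1.\]
We may move $y$ and $y'$ by any isometry of $X$. At each stage, let $w$ be the component of $y'$ in $X_0$. Since $S\mu$ vanishes on $y'$ and on $H$, we have $\mu(w)=\p(c)$ for some $c$. So $T_{e,w}$ is defined.

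It suffices to arrange that $\lambda(u,y)=\pm1$, where $u$ is $e$ or $e'$. For then
\[X_1\cong y^\perp/\Z y\cong(\Z u+\Z y)^\perp\cong u^\perp/\Z u\cong X_0.\]

\emph{The symmetric case.} We follow Eichler's argument for even lattices. Write $X_0=X'\oplus H'$ with $H'\cong H$. Identify $H'\oplus H$ with the integral $2\times2$ matrices, with $\mu=\p\circ\det$, so that $H'$ consists of the diagonal matrices. Left and right multiplication by $SL_2(\Z)$ are isometries, and they diagonalise any matrix. So we may assume that $y\in X_0$. Then $\lambda(w,y)=1$ and $T_{e,w}(y)=y-e$, which pairs to $-1$ with $e'$.

\emph{The anti-symmetric case.} Write $y=x+ae+be'$ with $x\in X_0$, so that $\lambda(e,y)=b$. On $H$ we have $\mu(ae+be')=\p(ab)$, and $2\p=0$. Hence the moves
\[(a,b)\mapsto(a\pm2b,b)\qquad\text{and}\qquad(a,b)\mapsto(b,-a)\]
are isometries. They preserve $\gcd(a,b)$, and they can decrease $|a|+|b|$ unless $|a|=|b|$ or $ab=0$. So we may assume that $a\in b\Z$.

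Then $1=\lambda(y',y)\equiv\lambda(w,x)\bmod b$. The isometry $T_{e,w}$ changes $(a,b)$ to $(a+\lambda(w,x)-cb,\,b)$, which is a coprime pair. Repeating the reduction gives $b=\pm1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bak1} A.~Bak, \emph{Arf's theorem for trace Noetherian and other rings}, J. Pure Appl. Algebra 14 (1979), 1--20.
\bibitem{Bak2} A.~Bak, \emph{$K$-theory of forms}, Ann. of Math. Studies 98, Princeton University Press, 1981.
\bibitem{BR} M.~Banagl and A.~Ranicki, \emph{Generalized Arf invariants in algebraic $L$-theory}, Adv. Math. 199 (2006), 542--668.
\bibitem{Bau} H.-J.~Baues, \emph{Quadratic functors and metastable homotopy}, J. Pure Appl. Algebra 91 (1994), 49--107.
\bibitem{CDH} B.~Calm\`es, E.~Dotto, Y.~Harpaz, F.~Hebestreit, M.~Land, K.~Moi, D.~Nardin, T.~Nikolaus and W.~Steimle, \emph{Hermitian $K$-theory for stable $\infty$-categories I: Foundations}, arXiv:2009.07223.
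\bibitem{Cl} F.~Clauwens, \emph{$L$-theory and the Arf invariant}, Invent. Math. 30 (1975), 197--206.
\bibitem{CN} D.~Crowley and Cs.~Nagy, \emph{The Witt groups of extended quadratic forms over $\Z$}, M\"unster J. Math., to appear; arXiv:2404.09189.
\bibitem{DMP} E.~Dotto, K.~Moi and I.~Patchkoria, \emph{On the geometric fixed-points of real topological cyclic homology}, arXiv:2106.04891.
\bibitem{E} M.~Eichler, \emph{Quadratische Formen und orthogonale Gruppen}, Springer, 1952.
\bibitem{K} M.~Kreck, \emph{Surgery and duality}, Ann. of Math. 149 (1999), 707--754.
\bibitem{N} Cs.~Nagy, \emph{Extended surgery theory for simply-connected $4k$-manifolds}, arXiv:2402.13394.
\bibitem{R1} A.~Ranicki, \emph{The algebraic theory of surgery I. Foundations}, Proc. London Math. Soc. 40 (1980), 87--192.
\bibitem{R2} A.~Ranicki, \emph{Exact sequences in the algebraic theory of surgery}, Princeton University Press, 1981.
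\bibitem{R3} A.~Ranicki, \emph{Algebraic Poincar\'e cobordism}, arXiv:math/0008228.
\bibitem{S} M.~Schlichting, \emph{Higher $K$-theory of forms I. From rings to exact categories}, J. Inst. Math. Jussieu 20 (2021), 1205--1273.
\bibitem{We} M.~Weiss, \emph{Surgery and the generalized Kervaire invariant I}, Proc. London Math. Soc. 51 (1985), 146--192.
\end{thebibliography}

\end{document}
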